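\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\begin{center}
{\Large\bf Galilean and Scale Invariance Imply Conformal Invariance in Smooth Supergravity Compactifications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that Galilean invariance and scale invariance with dynamical critical exponent $\Z=2$ imply non-relativistic conformal invariance for smooth solutions of eleven-dimensional and type II supergravity with a compact internal space. The warping and the fluxes are arbitrary, and invariance under a single finite scale transformation is enough. The first step of the proof uses only the null energy condition. It also shows that a Poincar\'e and scale invariant space-time with a compact internal space of any dimension is a warped product with anti-de Sitter space. Two explicit examples show that, in the Galilean case, compactness cannot be dropped and the field equations cannot be replaced by the null energy condition.
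\end{abstract}

\section{Introduction}
Scale invariant systems usually turn out to have more symmetry than was put in. In two-dimensional relativistic field theories, unitarity and a discrete spectrum promote scale invariance to conformal invariance \cite{Polchinski}, and much work has gone into higher dimensions (see \cite{review}). Holography turns the problem into one of geometry: do the bulk field equations produce additional isometries?

For non-relativistic systems, Nakayama asked in \cite{source} whether Galilean and scale invariance force the special conformal symmetry of the Schr\"odinger group. He examined deformations, with constant coefficients, of the $(d+3)$-dimensional metric of \cite{Son}\cite{BM}, and found that those preserving both symmetries can be removed by a change of coordinates. This argument does not survive the addition of an internal space. The coefficient of a term such as $\dd t\,\dd z/z^3$ may then depend on the internal coordinates, the radial direction may mix with them, and fluxes may break symmetries of the metric. Many Schr\"odinger invariant supergravity solutions are known (e.g.\ \cite{BKP}\cite{DG}\cite{KP}), but there the conformal symmetry is built into the ansatz.

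The internal space has been an obstacle in the relativistic problem as well. It was conjectured in \cite{landscape}, following \cite{forbidden}, that all Poincar\'e and scale invariant solutions of string and M-theory are conformal. The conjecture was verified there in supergravity under a gauge condition that removes the mixing between radial and internal directions, and the general case was left open. Flory \cite{Flory} showed that a background proposed as a dual of discrete scale invariance \cite{Bala} has hidden anti-de Sitter isometries. The strongest result without a gauge condition that we know of is due to Chawla and Flory \cite{CF}. They derive conformal isometries from the null energy condition when the scale invariance is continuous and the internal space is a circle.

In this paper we treat both problems for a smooth compact internal space of any dimension, with no gauge condition and with only discrete scale invariance assumed. In the relativistic case, the null energy condition forces a warped anti-de Sitter metric. In the Galilean case this condition is too weak, and we give a counterexample. The supergravity equations are strong enough: they make all the fields Schr\"odinger invariant.

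We borrow several tools. The choice of gauge by a positive zero mode of an elliptic operator goes back to Gauduchon \cite{Gauduchon}, and it underlies the symmetry enhancement of extremal horizons \cite{DL}\cite{Colling}. Our identity \eqref{key} is a variant of Colding's identity for the Green function \cite{Colding}, whose weighted form for positive effective dimension is in \cite{SWW}. The relation between the null energy condition and weighted Ricci curvature of negative effective dimension is discussed in \cite{DDMT}. The truncation of the field equations for null deformations was exploited in \cite{KP}.

Section 2 states and proves the two main results. In section 3 we apply them to string and M-theory and to relativistic backgrounds, and we present the counterexamples. Section 4 discusses what remains open. Appendix A derives the general form of the invariant fields, appendix B computes the Ricci tensor, and appendix C checks an algebraic property of the supergravity equations.

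\section{Gravity Solutions}
We first describe the backgrounds and state the results. We then determine the warped geometry from the null energy condition, and the remaining fields from the flux equations.

\subsection{Galilean invariant backgrounds with a scale symmetry}
We make the following assumptions.
\begin{itemize}
\item The space-time is $\mathbb{R}^{d+2}\times X$ with $d\ge1$, where $X$ is a connected $k$-dimensional manifold without boundary. It contains both the radial and the internal directions. The Lorentzian metric $g$, the scalars and the field strengths are smooth, and independent of the coordinates $(t,\zeta,x_i)$ of $\mathbb{R}^{d+2}$.
\item These fields are invariant under boosts $G_i$, which are tangent to $\mathbb{R}^{d+2}$ and obey $[\partial_t,G_i]=\partial_i$, $[\partial_j,G_i]=\delta_{ij}\partial_\zeta$ and $[\partial_\zeta,G_i]=0$.
\item They are also invariant under one diffeomorphism that multiplies $(\partial_t,\partial_i,\partial_\zeta)$ by $(\lambda^{\Z},\lambda,\lambda^{2-\Z})$, for some $\lambda>1$ and $\Z\ge1$. It induces a map $\gamma$ of $X$, and the quotient $X/\gamma$ is compact.
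\end{itemize}
The last condition is what we mean by a compact internal space. It holds, for instance, when $X$ is a radial half-line times a closed manifold and $\gamma$ rescales the half-line. For $\Z=2$ the coordinate $\zeta$ may be periodic.

As shown in appendix A, the most general such metric is
\begin{align}
\dd s^2=e^{2A}\left(-2\,\dd t\,\theta+\dd x_i^2+h_{\mu\nu}\dd y^\mu\dd y^\nu\right),\qquad \theta=\dd\zeta+C+\tfrac12\Phi\,\dd t\ , \label{metric}
\end{align}
where $A$ and $\Phi$ are functions, $C$ is a one-form and $h$ is a Riemannian metric, all on $X$. With $\Omega=\dd C$, scale invariance gives
\begin{align}
\gamma^*h=\lambda^2h\ ,\quad \gamma^*A=A-\log\lambda\ ,\quad \gamma^*\Omega=\lambda^{2-\Z}\Omega\ ,\quad \gamma^*\Phi=\lambda^{2-2\Z}\Phi\ . \label{weights}
\end{align}
Because it shifts $A$, the map $\gamma$ generates a free and properly discontinuous action. Hence $X/\gamma$ is a closed manifold.

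We will prove two statements.
\begin{itemize}
\item {\bf Result 1.} Suppose that $R_{MN}\ell^M\ell^N\ge0$ for every null vector $\ell$, which in Einstein gravity is the null energy condition. Then $X=\mathbb{R}_+\times Y$ with $Y$ closed, and
\begin{align}
h=\dd z^2+z^2h_Y\ ,\qquad A=A_0-\log z\ , \label{cone}
\end{align}
where $h_Y$ and $A_0$ live on $Y$. For metrics of the form \eqref{metric}, this also holds when $d=0$.

\item {\bf Result 2.} Suppose that the fields solve eleven-dimensional, type IIA (massless or massive) or type IIB supergravity, or any other system of the form given in section 2.3. Then the metric can be brought to the form
\begin{align}
\dd s^2=e^{2A_0}\left(-\Phi_0\frac{\dd t^2}{z^{2\Z}}-\frac{2\,\dd t\,C_0}{z^{\Z}}+\frac{-2\,\dd t\,\dd\zeta+\dd x_i^2+\dd z^2}{z^2}+h_Y\right), \label{final}
\end{align}
with $\Phi_0$ and $C_0$ on $Y$. All the fields are invariant under
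\begin{align}
D=\Z t\partial_t+x_i\partial_i+(2-\Z)\zeta\partial_\zeta+z\partial_z\ . \label{D}
\end{align}
For $\Z=2$, they are also invariant under the special conformal generator
\begin{align}
K=t^2\partial_t+tx_i\partial_i+tz\partial_z+\tfrac12(x_i^2+z^2)\partial_\zeta\ . \label{K}
\end{align}
\end{itemize}
Rotational invariance is not assumed. The metric has it automatically, and if the fluxes have it too, the symmetry at $\Z=2$ is the full Schr\"odinger algebra.

\subsection{Null energy condition and the radial coordinate}
Let $\nabla$ be the connection of $h$. Indices $\mu,\nu$ are raised with $h$, and in this subsection all norms refer to $h$. We set
\begin{align}
n=d+2\ ,\qquad m=d+k\ ,\qquad L=e^{-mA}\nabla^\mu e^{mA}\nabla_\mu\ .
\end{align}
For a null vector $\ell$ whose projection to $X$ is $v$, appendix B gives
\begin{align}
R_{MN}\ell^M\ell^N=S(v,v)+\ell^tJ(v)+(\ell^t)^2\,U\ , \label{ricci}
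\end{align}
where
\begin{align}
S_{\mu\nu}&=R_{\mu\nu}(h)-m\nabla_\mu\nabla_\nu A+m\nabla_\mu A\nabla_\nu A\ ,\nonumber\\
J_\nu&=e^{-mA}\nabla^\mu(e^{mA}\Omega_{\mu\nu})\ ,\qquad U=\tfrac12L\Phi+\tfrac14\Omega_{\mu\nu}\Omega^{\mu\nu}\ . \label{SJU}
\end{align}
Any $v$ and any $\ell^t\neq0$ can be completed to a null vector by choosing $\ell^\zeta$. The null energy condition therefore says that \eqref{ricci} is a non-negative quadratic form in $(\ell^t,v)$. In particular, $S\ge0$.

The main difficulty is to find the right radial coordinate. In anti-de Sitter space, $z^n$ is the normalizable graviton mode at zero momentum, and we turn this property into a definition. We look for a function $z>0$ on $X$ with
\begin{align}
Lz^n=0\ ,\qquad \gamma^*z=\lambda z\ . \label{zdef}
\end{align}

We use a standard consequence of the Krein--Rutman theorem (see \cite{AMS}, Lemma 4.1). A second order scalar elliptic operator with smooth real coefficients on a closed connected manifold has a real eigenvalue with a strictly positive eigenfunction, and this eigenfunction is unique up to scale. By \eqref{weights}, the operator $\mathcal{P}\varrho=e^{dA}L(e^{-nA}\varrho)$ and the measure $e^{kA}\mathrm{vol}_h$ descend to $X/\gamma$. For any function $\varrho$ on $X/\gamma$,
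\begin{align}
\int_{X/\gamma}\mathcal{P}\varrho\;e^{kA}\mathrm{vol}_h=\int_{X/\gamma}\nabla^\mu\left(e^{mA}\nabla_\mu(e^{-nA}\varrho)\right)\mathrm{vol}_h=0\ .
\end{align}
Here Stokes' theorem applies because the flux density has scaling weight $-m+n+k-2=0$. The positive eigenfunction $\varrho$ of $\mathcal{P}$ therefore has eigenvalue zero, and $z=e^{-A}\varrho^{1/n}$ solves \eqref{zdef}.

Now define
\begin{align}
u=\tfrac12z^2\ ,\qquad q=|\nabla z|^2\ ,\qquad b=\nabla A\cdot\nabla u\ .
\end{align}
Equation \eqref{zdef} reads $zLz=-(n-1)q$, so
\begin{align}
Lu=\nabla^\mu\nabla_\mu u+mb=-(n-2)q\ ,\qquad |\nabla u|^2=2uq\ . \label{Lu}
\end{align}
Bochner's formula for the operator $L$ is
\begin{align}
\tfrac12L|\nabla u|^2=|\nabla\nabla u|^2+\nabla u\cdot\nabla Lu+S(\nabla u,\nabla u)-mb^2\ .
\end{align}
Substituting \eqref{Lu}, we obtain
\begin{align}
uLq+n\nabla u\cdot\nabla q=|\nabla\nabla u|^2+(n-2)q^2-mb^2+S(\nabla u,\nabla u)\ .
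\end{align}
The negative term can be absorbed into squares. Using $\nabla^\mu\nabla_\mu u+(n-2)q=-mb$ and $k+n-2=m$, we find
\begin{align}
uLq+n\nabla u\cdot\nabla q=|\nabla\nabla u+bh|^2+(n-2)(q+b)^2+S(\nabla u,\nabla u)\ . \label{key}
\end{align}

The right hand side is non-negative. The left hand side is an elliptic operator with no zeroth order term acting on $q$. Since $q$ is $\gamma$-invariant, it attains its maximum, and the strong maximum principle shows that it is constant. The constant is not zero because $z$ is not constant, and we normalize $z$ so that $q=1$. Each term on the right of \eqref{key} now vanishes, so $\nabla\nabla u=-bh$. Differentiating $|\nabla u|^2=2u$ gives $b=-1$. Thus
\begin{align}
\nabla\nabla u=h\ ,\qquad \nabla u\cdot\nabla A=-1\ ,\qquad S(\nabla u,\nabla u)=0\ . \label{rigid}
\end{align}

The vector field $\nabla u$ is $\gamma$-invariant, hence complete, and it satisfies $\nabla u\cdot\nabla z=z$. Its flow identifies $X$ with $\mathbb{R}_+\times Y$, where $Y=\{z=1\}$ and $\nabla u=z\partial_z$. The manifold $Y$ is compact, being a fiber of the map $\log z$ from $X/\gamma$ to a circle. The first two equations in \eqref{rigid} integrate to \eqref{cone}. Only $n\ge2$ was used, so Result 1 is proved.

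Below we write $r=\log z$. Since $\gamma$ preserves $\nabla u$, it shifts $r$ by $\log\lambda$ and acts on $Y$ by an isometry that preserves $A_0$. This isometry need not be trivial.

\subsection{Flux equations}
We treat all field strengths and their duals on the same footing, as in \cite{CJLP}\cite{BKORV}. The matter consists of scalars $\phi$ and finitely many forms $F^I$ of degree $p_I\ge1$. There is an involution $I\to\bar I$, and
\begin{align}
F^{\bar I}=\epsilon_Iw_I*F^I\ ,\qquad \dd F^I=P^I(F)\ . \label{flux}
\end{align}
Here $\epsilon_I=\pm1$, the functions $w_I(\phi)=1/w_{\bar I}(\phi)$ are positive, and the $P^I$ are wedge polynomials with constant coefficients. Inner products of forms refer to $g$, with $\alpha\wedge*\beta=(\alpha\cdot\beta)\mathrm{vol}_g$, and we write $\langle\alpha,\beta\rangle=\sum_Iw_I\,\alpha^I\cdot\beta^I$. Of the Einstein equation we need only the null projection
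\begin{align}
R_{MN}\ell^M\ell^N=\tfrac14\langle\iota_\ell F,\iota_\ell F\rangle+|\ell(\phi)|^2\ , \label{einstein}
\end{align}
where the last norm is positive definite. The scalar equations will not be used.

Define $P^I_J$ by $\delta P^I=\delta F^J\wedge P^I_J$. We require the algebraic identity
\begin{align}
\sum_{I,J}\epsilon_I\left(\alpha^J\wedge P^I_J\wedge\beta^{\bar I}+(-1)^{p_I}\alpha^I\wedge\beta^J\wedge P^{\bar I}_J\right)=0 \label{recip}
\end{align}
for arbitrary forms $F^I,\beta^I$ of degree $p_I$ and $\alpha^I$ of degree $p_I-1$. In appendix C we show that eleven-dimensional supergravity, type II supergravity and the massive vector model all have this structure.

By appendix A, the most general boost invariant flux is
\begin{align}
F=B+N+E\ ,\qquad N=\dd t\wedge f\ ,\qquad f=\sum_{j=0}^df_j\ . \label{decomp}
\end{align}
Here $B$ is a form on $X$, and $f_j$ is a sum of forms on $X$ wedged with $j$ of the $\dd x_i$. The part $E$ is $\dd t\wedge\theta\wedge\dd^dx$ wedged with a form on $X$. The duality in \eqref{flux} exchanges $B$ with $E$, and $\dd t\wedge f_j$ with $\dd t\wedge f_{d-j}$.

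For null $\ell$ we have $(\iota_\ell{*\alpha})\cdot(\iota_\ell{*\beta})=\iota_\ell\alpha\cdot\iota_\ell\beta$. The terms of \eqref{einstein} that contain $E$ therefore repeat those that contain $B$, and there is no cross term between $B$ and $E$. Comparison with \eqref{ricci} gives
\begin{align}
S(v,v)=\tfrac12\langle\iota_vB,\iota_vB\rangle+|v(\phi)|^2\ ,\qquad J(v)=\langle\iota_vB,f\rangle\ ,\qquad U=\tfrac14\langle f,f\rangle\ . \label{comp}
\end{align}
The null energy condition holds, so section 2.2 applies. The last equation in \eqref{rigid} then gives $\iota_{\partial_r}B=0$ and $\partial_r\phi=0$. The part of \eqref{flux} without $\dd t$ is $\dd B=P(B)$, so $\iota_{\partial_r}\dd B=0$ as well. We conclude that $B$ and $\phi$ are pulled back from $Y$.

It remains to control $f$, $\Omega$ and $\Phi$. For a collection of forms $\alpha^I$ of degree $p_I-l$, which we say has level $l$, define
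\begin{align}
(\DD\alpha)^I=\dd\alpha^I-(-1)^l\alpha^J\wedge P^I_J(B)\ .
\end{align}
For an ordinary form $\omega$, this obeys $\DD(\omega\wedge\alpha)=\dd\omega\wedge\alpha+(-1)^{\deg\omega}\omega\wedge\DD\alpha$. For $\alpha$ of level one and $\beta$ of level zero, \eqref{recip} becomes
\begin{align}
\sum_I\epsilon_I\left((\DD\alpha)^I\wedge\beta^{\bar I}-(-1)^{p_I}\alpha^I\wedge(\DD\beta)^{\bar I}\right)=\dd\sum_I\epsilon_I\,\alpha^I\wedge\beta^{\bar I}\ . \label{parts}
\end{align}
Both $N$ and $E$ contain $\dd t$, so the rest of \eqref{flux} is exactly linear: $\DD(N+E)=0$. Writing $E=\theta\wedge\iota_{\partial_\zeta}E$ and separating the terms that contain $\dd\zeta$, we get
\begin{align}
\DD E=\Omega\wedge\iota_{\partial_\zeta}E=-\DD N\ . \label{DN}
\end{align}
The middle expression contains every $\dd x_i$. Hence
\begin{align}
\DD f_j=0\quad(j<d)\ ,\qquad\text{and also}\qquad \dd\Omega=0\ . \label{closed}
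\end{align}

We write the other equations in weak form, with the measure $\dd V=e^{(m+2)A}\mathrm{vol}_h$ on $X$. Let $\alpha$ be a level one collection on $X$, let $a$ be a level two collection that may also contain the $\dd x_i$, and let $c$ be a one-form on $X$. Their coefficients are compactly supported functions on $X$. We claim that
\begin{align}
&\int\langle\DD\alpha,B\rangle\,\dd V=0\ ,\label{W1}\\
&\int\left(e^{-2A}\langle\DD a,f\rangle+\langle\Omega\wedge a,B\rangle\right)\dd V=0\ ,\label{W2}\\
&\int\left(e^{2A}\,\dd c\cdot\Omega+\langle c\wedge f,B\rangle\right)\dd V=0\ .\label{W3}
\end{align}
For \eqref{W1}, put $\beta=E$ in \eqref{parts} and integrate over $X$. The second term is a top form without $\dd\zeta$, so it vanishes.

For \eqref{W2}, put $\beta=N$ and $\alpha=\dd\zeta\wedge a$. Since $g^{t\zeta}=-e^{-2A}$, the first term of \eqref{parts} is $e^{-2A}\langle\DD a,f\rangle\mathrm{vol}_g$. By \eqref{DN}, the second term, including its sign, is $\sum_I\epsilon_I\,a^I\wedge\Omega\wedge E^{\bar I}=\langle\Omega\wedge a,B\rangle\mathrm{vol}_g$.

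For \eqref{W3}, put $v^\mu=h^{\mu\nu}c_\nu$ in the second equation of \eqref{comp}, so that $\langle\iota_vB,f\rangle=e^{2A}\langle B,c\wedge f\rangle$. Then multiply by $e^{mA}\mathrm{vol}_h$ and integrate by parts.

We will also use \eqref{W1} with $\alpha=c\wedge a$, where now only $c$ needs compact support:
\begin{align}
\int\langle c\wedge\DD a,B\rangle\,\dd V=\int\langle\dd c\wedge a,B\rangle\,\dd V\ . \label{swap}
\end{align}
This relation makes the mixing between the metric and the fluxes symmetric.

\subsection{From discrete to continuous scale invariance}
The rescaled fields
\begin{align}
\hat f_j=z^{\Z+j}f_j\ ,\qquad\hat\Omega=z^{\Z-2}\Omega\ ,\qquad\hat\Phi=z^{2\Z-2}\Phi
\end{align}
are invariant under $\gamma$, acting on $X$ only. They are therefore bounded, with all their derivatives, in the metric $\dd r^2+h_Y$. We show that they do not depend on $r$. The symbol $\partial_r$ acting on a form denotes the Lie derivative.

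By \eqref{cone}, the coefficients in \eqref{W2} and \eqref{W3} depend on $r$ only through powers of $z$. Including the measure, the first term of \eqref{W2} carries $z^{2j-d}$ in the sector $j$. The first term of \eqref{W3} carries $z^{-d-4}$, and the two terms with $B$ carry $z^{-d-2}$. In terms of $(\hat f_j,\hat\Omega)$ with $j<d$, the linear system \eqref{closed}, \eqref{W2}, \eqref{W3} is thus invariant under translations of $r$. It follows that
\begin{align}
\dot f_j=z^{-\Z-j}\partial_r\hat f_j\quad(j<d)\ ,\qquad\dot\Omega=z^{2-\Z}\partial_r\hat\Omega
\end{align}
solve the same system.

This new solution has potentials without $\dd r$ components: $\dot f_j=\DD a_j$ and $\dot\Omega=\dd c$. Indeed, $\dot f_j$ is $\DD$-closed and decays exponentially as $r\to\infty$, so we can take
\begin{align}
a_j=-\int_r^\infty\iota_{\partial_r}\dot f_j\,\dd r\ .
\end{align}
The same formula gives $c$ for $\Z>2$. For $\Z<2$ we integrate from $r=-\infty$ instead, and for $\Z=2$ we take $c=\iota_{\partial_r}\Omega$. In every case
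\begin{align}
\psi=(z^{\Z+j}a_j,\ z^{\Z-2}c)
\end{align}
is a $\gamma$-invariant family of forms on $Y$, parametrized by $r$.

Write the test forms $(\tilde a_j,\tilde c)$ in terms of $\tilde\psi$ in the same way. Adding \eqref{W2} and \eqref{W3} for $(\dot f,\dot\Omega)$, and using \eqref{swap}, we obtain
\begin{align}
\int\dd r\,e^{-\kappa r}\Big[\big((\partial_r-s)\tilde\psi,(\partial_r-s)\psi\big)+Q(\tilde\psi,\psi)\Big]=0\ ,\qquad\kappa=2\Z+d\ . \label{weak}
\end{align}
The diagonal matrix $s$ equals $\Z+j$ on $a_j$ and $\Z-2$ on $c$. The two bilinear forms do not depend on $r$. Evaluated at $z=1$, they are
\begin{align}
(\tilde\psi,\psi)&=\int_Ye^{(m+2)A_0}\left(e^{-4A_0}\langle\tilde a,a\rangle+\tilde c\cdot c\right)\mathrm{vol}_Y\ ,\nonumber\\
Q(\tilde\psi,\psi)&=\int_Ye^{(m+2)A_0}\Big(e^{-2A_0}\langle\DD_Y\tilde a,\DD_Ya\rangle+e^{2A_0}\,\dd_Y\tilde c\cdot\dd_Yc\nonumber\\
&\hspace{3.5cm}+\langle\dd_Yc\wedge\tilde a+\dd_Y\tilde c\wedge a,B\rangle\Big)\mathrm{vol}_Y\ ,
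\end{align}
where $\dd_Y$ and $\DD_Y$ differentiate only along $Y$. The first form is positive definite. The second is symmetric, and its sign will not matter.

Integrating \eqref{weak} by parts, we find at each $r$ and for every $\tilde\psi$
\begin{align}
\big(\tilde\psi,\ \psi''-\kappa\psi'+s(\kappa-s)\psi\big)=Q(\tilde\psi,\psi)\ , \label{osc}
\end{align}
where the prime is $\partial_r$. This describes a system of oscillators with friction. Choosing $\tilde\psi=\psi'$ gives
\begin{align}
\mathcal{H}'=2\kappa\,(\psi',\psi')\ ,\qquad\mathcal{H}=(\psi',\psi')+\big(\psi,s(\kappa-s)\psi\big)-Q(\psi,\psi)\ . \label{mono}
\end{align}
On the other hand, $\gamma$ preserves $\psi$, $h_Y$, $A_0$, $\phi$ and $B$, so $\mathcal{H}$ is periodic in $r$. Since $\kappa>0$, we must have $\psi'=0$.

Consequently $\hat f_j$ with $j<d$ and $\hat\Omega$ are at most linear in $r$. Being bounded, they are independent of $r$. The same holds for $\hat f_d$, because $\dd t\wedge f_d$ is dual to $\dd t\wedge f_0$ and the Hodge star on such forms involves neither $C$ nor $\Phi$.

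The last equation of \eqref{comp} now says that $z^{2\Z}L\Phi$ is independent of $r$. Hence $L(z^{2-2\Z}\psi)=0$ for the function $\psi=\partial_r\hat\Phi$. The weak form of this equation is again \eqref{weak}, with
\begin{gather}
s=2\Z-2\ ,\qquad\kappa=4\Z+d-2>0\ ,\nonumber\\
(\tilde\psi,\psi)=\int_Ye^{mA_0}\tilde\psi\psi\,\mathrm{vol}_Y\ ,\qquad Q(\tilde\psi,\psi)=\int_Ye^{mA_0}h_Y^{-1}(\dd_Y\tilde\psi,\dd_Y\psi)\,\mathrm{vol}_Y\ .
\end{gather}
The same argument shows that $\hat\Phi=\Phi_0$ is independent of $r$.

\subsection{Special conformal invariance}
We still have to bring $C$ to the form $z^{2-\Z}C_0$. For $\Z\neq2$, it differs from $\iota_{\partial_r}\Omega/(2-\Z)$ by a closed form. The map $\gamma$ multiplies the cohomology class of this form by $\lambda^{2-\Z}\neq1$ (see appendix A). An isometry of $Y$ preserves the norm of harmonic forms, so the class vanishes, and a shift of $\zeta$ removes the difference.

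For $\Z=2$, we have $\Omega=\dd r\wedge\eta+\Omega_Y$, where $\eta$ and $\Omega_Y$ are closed forms on $Y$. A term $\dd t\,\dd z/z^3$ in the parentheses of \eqref{final}, with a non-constant coefficient, would give $\eta\neq0$. To exclude it, take $c=\rho(r)\eta$ in \eqref{W3}, with $\rho$ of compact support. We know that $\partial_rf_0=-2f_0$ and $\DD f_0=0$, so $f_0=\DD a$ with $a=-\frac12\iota_{\partial_r}f_0$. By \eqref{swap}, the second term of \eqref{W3} vanishes, because $\dd c=\rho'\dd r\wedge\eta$ and $B$ contains no $\dd r$. What remains is
\begin{align}
\int\dd r\,\rho'(r)\,e^{-(d+4)r}\int_Ye^{(m+2)A_0}\,\eta\cdot\eta\;\mathrm{vol}_Y=0\ .
\end{align}
As $\rho$ is arbitrary, $\eta=0$. After shifting $\zeta$ so that $\iota_{\partial_r}C=0$, we have $\partial_rC=\iota_{\partial_r}\Omega=0$.

This establishes \eqref{final} for all $\Z\ge1$. Moreover, $\phi$ and $B$ live on $Y$, and $N$ is $\dd t/z^{\Z}$ wedged with a polynomial in $\dd x_i/z$, $\dd z/z$ and forms on $Y$. These fields and the metric are invariant under \eqref{D}. So is $E$, which is dual to $B$.

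Finally, let $\Z=2$. The Lie derivative along \eqref{K} annihilates all tensors on $Y$, and
\begin{align}
\mathcal{L}_K\frac{\dd t}{z^2}=0\ ,\quad\mathcal{L}_K\frac{\dd x_i}{z}=\frac{x_i}{z}\dd t\ ,\quad\mathcal{L}_K\frac{\dd z}{z}=\dd t\ ,\quad\mathcal{L}_K\dd\zeta=x_i\dd x_i+z\dd z\ .
\end{align}
The variations cancel in \eqref{final}. They drop out of $N$ because $\dd t\wedge\dd t=0$. The fields $\phi$ and $B$ are invariant, and hence so is $E$. This completes the proof of Result 2.

\section{Applications}
We now spell out the consequences for non-relativistic and relativistic holography, and then test the assumptions on examples.

\subsection{Non-relativistic compactifications}
Result 2 answers the question of \cite{source} affirmatively for all solutions of eleven-dimensional and type II supergravity that satisfy the assumptions of section 2.1. Supersymmetry, stability and the existence of a consistent truncation play no role. It also shows that none of these solutions has a discrete scale invariance without a continuous one. A gravity dual of a Galilean limit cycle, such as that of the Efimov effect, must lie outside this class.

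The Galilean invariant metrics of \cite{source} correspond to the case where $Y$ is a point, and they provide a check. For a vector field of mass $m_V$ and $A_0=0$, we have $Q(\psi,\psi)=m_V^2(\psi,\psi)$ on the time component of the vector. A constant solution of \eqref{osc} then requires $m_V^2=s(\kappa-s)=\Z(\Z+d)$. For $\Z=2$ this is the known value $2(d+2)$.

\subsection{Relativistic compactifications}
A metric with $n$-dimensional Poincar\'e invariance, $n\ge2$, is a warped product of Minkowski space with $X$. This is \eqref{metric} with $C=\Phi=0$, and with $t,\zeta$ as light-cone coordinates. If it has one scale symmetry with $X/\gamma$ compact and obeys the null energy condition, Result 1 gives
\begin{align}
\dd s^2=e^{2A_0}\left(\dd s^2_{AdS_{n+1}}+h_Y\right). \label{ads}
\end{align}
No other property of the matter is needed. For $Y=S^1$ and continuous scale invariance, this is the theorem of \cite{CF}. Equation \eqref{ads} extends it to every internal dimension and to discrete scale invariance. The hidden isometries found in \cite{Flory} are thus a general phenomenon.

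In supergravity, Lorentz invariance sets $f=0$. The argument below \eqref{comp}, which also applies for $d=0$, shows that $\phi$ and $B$ live on $Y$. These fields and the dual flux $E$ are therefore invariant under all isometries of $AdS_{n+1}$. This proves the conjecture of \cite{landscape} for smooth solutions of two-derivative supergravity with a closed internal manifold, without the gauge condition.

\subsection{Scale invariance without conformal invariance}
Our examples have the form \eqref{metric}, \eqref{cone} with $C=0$ and $A_0=0$. In this case
\begin{align}
S=\mathrm{Ric}(h_Y)+nh_Y\ ,\qquad J=0\ ,\qquad 2z^2U=(\partial_r^2-n\partial_r+\Delta_Y)\Phi\ . \label{simple}
\end{align}

To rule out a disguised conformal symmetry, we first derive a necessary condition. Suppose that some Killing vector $\tilde K$ completes the Galilean algebra to the Schr\"odinger algebra:
\begin{align}
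[\partial_\zeta,\tilde K]=0\ ,\quad[\partial_i,\tilde K]=t\partial_i+x_i\partial_\zeta\ ,\quad[\partial_t,\tilde K]=\tilde D\ ,\quad[\partial_t,\tilde D]=2\partial_t\ .
\end{align}
Then $\tilde K=t^2\partial_t+tx_i\partial_i+\frac12x_i^2\partial_\zeta+tW+W_0$, with $W$ and $W_0$ translation invariant. Let $V$ be the projection of $W$ to $X$. The $ii$, $\mu\nu$ and $tt$ Killing equations for $\tilde D$ give
\begin{align}
V(z)=z\ ,\qquad\mathcal{L}_Vh=2h\ ,\qquad V(\Phi)=-2\Phi\ .
\end{align}
The $\zeta\mu$ and $t\mu$ equations for $\tilde K$ give $\partial_\mu\tilde K^t=0$ and $V_\mu=\partial_\mu\tilde K^\zeta$. Hence $\nabla_\mu V_\nu=h_{\mu\nu}$, and $\Pi=V-\nabla u$ is parallel. It obeys $\Pi\cdot\nabla u=0$, and differentiating this gives $\Pi=0$. Conformal invariance therefore requires
\begin{align}
z\partial_z\Phi=-2\Phi\ . \label{crit}
\end{align}

Our first example shows that the null energy condition is not sufficient. Let $Y$ be a circle with angle $\vartheta$, and take
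\begin{align}
\dd s^2=-\big(2+\cos(\vartheta-\log z)\big)\frac{\dd t^2}{z^4}+\frac{-2\,\dd t\,\dd\zeta+\dd x_i^2+\dd z^2}{z^2}+\dd\vartheta^2\ . \label{helix}
\end{align}
The metric is Galilean invariant. For every $\lambda>0$, it is also invariant under
\begin{align}
(t,x_i,z,\vartheta)\to(\lambda^2t,\lambda x_i,\lambda z,\vartheta+\log\lambda)\ .
\end{align}
From \eqref{simple}, $S=n\,\dd\vartheta^2\ge0$ and
\begin{align}
2z^4U=4(d+4)+(2d+6)\cos(\vartheta-r)-(d+6)\sin(\vartheta-r)>0\ .
\end{align}
The null energy condition holds, but \eqref{crit} fails. So the Galilean analogue of the theorem of \cite{CF} is false, already for one compact dimension. By Result 2, no matter of the type in section 2.3 that shares these symmetries can support \eqref{helix}.

Our second example shows that compactness is necessary. Let $Y$ be the hyperbolic plane $y_2>0$, and take
\begin{align}
\dd s^2=\frac{-y_2\,\dd t^2-2\,\dd t\,\dd\zeta+\dd x_i^2+\dd z^2}{z^2}+\frac{\dd y_1^2+\dd y_2^2}{n\,y_2^2}\ .
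\end{align}
Here $\mathrm{Ric}(h_Y)=-nh_Y$ and $\Phi=y_2$ is harmonic, so $S=J=U=0$. The metric is thus a smooth solution of the vacuum Einstein equation with a negative cosmological constant. It is invariant under the Galilean group and under
\begin{align}
(t,x_i,z,y_1,y_2)\to(\lambda^2t,\lambda x_i,\lambda z,\lambda^{-2}y_1,\lambda^{-2}y_2)\ .
\end{align}
Again \eqref{crit} fails, and there is no special conformal generator.

\section{Discussions}
We have shown that the enhancement found in \cite{source} for a family of homogeneous metrics holds for smooth supergravity compactifications in general. Two mechanisms are involved. The null energy condition fixes the part of the background that is shared with a relativistic vacuum, through \eqref{key}. It leaves room for null deformations that rotate in an internal direction as the scale changes, as in \eqref{helix}. In the dual language, these are deformations by operators of complex dimension. They are excluded by the positivity of the kinetic terms and the symmetry of the mass matrix, through \eqref{mono}.

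Our proof does not cover singular sources such as branes and orientifold planes, or higher derivative corrections. Result 2 also assumes that the scalars and field strengths are invariant, rather than invariant up to a duality transformation. For singular sources, the first task would be to understand the boundary conditions in \eqref{zdef} and \eqref{key}.

We have also not settled the question for Galilean field theories without a gravity dual. The example \eqref{helix} suggests that a field theory proof must rule out complex dimensions for boost invariant deformations, and that an energy condition alone may not do this.

\appendix

\section{Galilean invariant fields}
The commutation relations of section 2.1 imply $G_i=t\partial_i+x_i\partial_\zeta+\tau_i$. Here $\tau_i$ is tangent to $\mathbb{R}^{d+2}$, and its components depend only on $X$. The Killing equations along $\mathbb{R}^{d+2}$ give
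\begin{align}
g_{ti}=g_{i\zeta}=g_{\zeta\zeta}=0\ ,\qquad g_{ij}=-g_{t\zeta}\delta_{ij}\ .
\end{align}
If $g_{t\zeta}\ge0$ at some point, the metric would be non-positive on the plane spanned by $\partial_\zeta$ and $\partial_1$. This is impossible in Lorentzian signature. So $g_{t\zeta}=-e^{2A}$, the fibers $\mathbb{R}^{d+2}$ are Lorentzian, and their orthogonal complement is Riemannian.

The complement is the common kernel of the forms $\omega^t=\dd t+C^t$, $\omega^i=\dd x_i+C^i$ and $\omega^\zeta=\dd\zeta+C$, for some one-forms $C^t$, $C^i$, $C$ on $X$. The boosts preserve it, so the commutation relations give
\begin{align}
\mathcal{L}_{G_i}\omega^t=0\ ,\qquad\mathcal{L}_{G_i}\omega^j=\delta_{ij}\omega^t\ ,\qquad\mathcal{L}_{G_i}\omega^\zeta=\omega^i\ .
\end{align}
These equations read $\dd\tau_i^t=0$, $\dd\tau_i^j=\delta_{ij}C^t$ and $\dd\tau_i^\zeta=C^i$. Thus $C^t$ and $C^i$ are exact, and we remove them by shifting $t$ and $x_i$. The $\tau_i$ are then constant translations, which we subtract from $G_i$. This gives \eqref{metric}.

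The scale transformation acts on $(t,x_i,\zeta)$ by the stated rescaling, plus shifts that depend on $X$. It preserves the complement, so the shifts of $t$ and $x_i$ are constant and can be dropped. The shift of $\zeta$ makes $\gamma^*C-\lambda^{2-\Z}C$ exact, or closed if $\zeta$ is periodic. Invariance of \eqref{metric} then gives \eqref{weights}.

Write a translation invariant form as
\begin{align}
F=\omega_0+\dd t\wedge\omega_1+\dd\zeta\wedge\omega_2+\dd t\wedge\dd\zeta\wedge\omega_3\ ,
\end{align}
where the $\omega$'s contain neither $\dd t$ nor $\dd\zeta$. The boost acts as $\mathcal{L}_{G_i}=\dd t\wedge\iota_{\partial_i}+\dd x_i\wedge\iota_{\partial_\zeta}$. Invariance requires, for each $i$,
\begin{align}
\dd x_i\wedge\omega_2=0\ ,\qquad\iota_{\partial_i}\omega_2=0\ ,\qquad\iota_{\partial_i}\omega_0+\dd x_i\wedge\omega_3=0\ .
\end{align}
The first two equations give $\omega_2=0$. In the third, only one term contains $\dd x_i$, so both terms vanish. Therefore $\omega_0$ contains no $\dd x_i$ and $\omega_3$ contains all of them. Trading $\dd\zeta$ for $\theta$ gives \eqref{decomp}.

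\section{Ricci tensor}
Let $\hat g=e^{-2A}g$. Its Christoffel symbols are those of $h$, together with
\begin{align}
\hat\Gamma^\mu_{t\nu}=\tfrac12\Omega^\mu{}_\nu\ ,\qquad\hat\Gamma^\mu_{tt}=\tfrac12\nabla^\mu\Phi\ ,
\end{align}
and symbols with an upper index $\zeta$. The latter do not enter the Ricci tensor, because $\partial_\zeta$ is parallel and nothing depends on $\zeta$. The non-zero Ricci components are
\begin{align}
\hat R_{\mu\nu}=R_{\mu\nu}(h)\ ,\qquad\hat R_{t\nu}=\tfrac12\nabla^\mu\Omega_{\mu\nu}\ ,\qquad\hat R_{tt}=\tfrac12\nabla^\mu\nabla_\mu\Phi+\tfrac14\Omega_{\mu\nu}\Omega^{\mu\nu}\ .
\end{align}
The space-time dimension is $m+2$. For null $\ell$, the Weyl transformation law is therefore
\begin{align}
R_{MN}\ell^M\ell^N=\left(\hat R_{MN}-m\hat\nabla_M\hat\nabla_NA+m\,\partial_MA\,\partial_NA\right)\ell^M\ell^N\ ,
\end{align}
where
\begin{align}
\ell^M\ell^N\hat\nabla_M\hat\nabla_NA=v^\mu v^\nu\nabla_\mu\nabla_\nu A-\ell^t\,\nabla^\mu A\,\Omega_{\mu\nu}v^\nu-\tfrac12(\ell^t)^2\,\nabla^\mu A\nabla_\mu\Phi\ .
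\end{align}
Collecting powers of $\ell^t$ gives \eqref{ricci} and \eqref{SJU}.

\section{Supergravity equations}
We check that the theories named in the text have the form of section 2.3. In each case \eqref{einstein} is the usual Einstein equation in the Einstein frame, with a field strength and its dual contributing equally. Potentials drop out of the null projection. We use $**=-(-1)^{p(m+2-p)}$ on $p$-forms.

\medskip\noindent{\it Eleven dimensions.} We have $F^7=*F^4$, $P^4=0$ and $P^7=-\frac12F^4\wedge F^4$. Thus $\epsilon_4=1$, $\epsilon_7=-1$ and $P^7_4=-F^4$. The left hand side of \eqref{recip} is
\begin{align}
\alpha^4\wedge F^4\wedge\beta^4-\alpha^4\wedge\beta^4\wedge F^4=0\ .
\end{align}

\medskip\noindent{\it Type II.} The forms are $H$, $\bar H=e^{-\phi}*H$ and the Ramond--Ramond fields $F_p$. Here $p=2,4,6,8$ in IIA and $p=1,3,5,7,9$ in IIB. The Romans mass $F_0$ is a constant parameter, and $F_{-1}=0$. We have $\epsilon_H=\epsilon_{\bar H}=1$ and
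\begin{gather}
F_{10-p}=\epsilon_p\,e^{(5-p)\phi/2}*F_p\ ,\qquad\epsilon_{p+2}=-\epsilon_p\ ,\nonumber\\
\dd H=0\ ,\qquad\dd F_p=H\wedge F_{p-2}\ ,\qquad\dd\bar H=\tfrac12\sum_{2\le p\le10}\epsilon_pF_{p-2}\wedge F_{10-p}\ .
\end{gather}
The sum runs over $p$ of the relevant parity, with $\epsilon_{10}=-\epsilon_8$. The recursion for the signs implies $\epsilon_{12-p}=(-1)^p\epsilon_p=-\epsilon_{10-p}$, so
\begin{align}
\delta P^{\bar H}=\sum_p\epsilon_pF_{p-2}\wedge\delta F_{10-p}=-\sum_p\epsilon_p\,\delta F_p\wedge F_{8-p}\ .
\end{align}
Three kinds of terms occur in \eqref{recip}. Displaying the contributions of its first and second parts in that order, they are
\begin{gather}
(-1)^p(\epsilon_{p+2}+\epsilon_p)\,\alpha^p\wedge H\wedge\beta^{8-p}\ ,\nonumber\\
(\epsilon_p-\epsilon_p)\,\alpha^H\wedge F_{p-2}\wedge\beta^{10-p}\ ,\qquad(-\epsilon_p+\epsilon_p)\,\alpha^p\wedge F_{8-p}\wedge\beta^H\ .
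\end{gather}
All of them vanish.

\medskip\noindent{\it Massive vector.} For a vector field $\mathcal{A}$ of mass $m_V$, normalized as in \cite{source}, set $F^1=\sqrt2\,m_V\mathcal{A}$, $F^2=\sqrt2\,\dd\mathcal{A}$, $F^{\bar1}=*F^1$ and $F^{\bar2}=*F^2$. The non-zero polynomials are $P^1=m_VF^2$ and $P^{\bar2}=-m_VF^{\bar1}$. The signs are $\epsilon_1=\epsilon_2=1$ and $\epsilon_{\bar2}=(-1)^{p_{\bar1}}\epsilon_{\bar1}=-1$. The left hand side of \eqref{recip} is
\begin{align}
(m_V-m_V)\,\alpha^2\wedge\beta^{\bar1}+(m_V-m_V)\,\alpha^{\bar1}\wedge\beta^2=0\ .
\end{align}

\end{document}
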